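\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\conp}{\mathrm{coNP}}
\newcommand{\ph}{\mathrm{PH}}
\newcommand{\diff}{\mathrm{DIFF}}
\newcommand{\codiff}{\mathrm{coDIFF}}
\newcommand{\Sig}[1]{\Sigma^p_{#1}}
\newcommand{\Pii}[1]{\Pi^p_{#1}}
\newcommand{\Del}[1]{\Delta^p_{#1}}
\newcommand{\ptt}[2]{\p^{#1}_{#2\text{-tt}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\parity}{\mathrm{par}}
\newcommand{\bit}{\{0,1\}}

\title{How Far the Polynomial Hierarchy Falls\\ When a Boolean Hierarchy Collapses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
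Kadin showed that the polynomial hierarchy collapses if the boolean hierarchy does. We determine how deep a collapse relativizable proofs can give. For all $k\ge1$ and $m\ge2$, we prove that if $\diff_m(\Sig{k})$ is closed under complementation, then it equals $\Del{k+1}$ and $\ph=\Sig{k}\sd\diff_{m-1}(\Sig{k+1})$. We then construct an oracle relative to which the hypothesis holds but $\ph\ne\Del{k}\sd\diff_{m-1}(\Sig{k+1})$. In particular, there is a world in which $\mathrm{DP}=\mathrm{coDP}=\p^{\np}$ and yet $\Sig{2}\ne\Pii{2}$. Thus a bounded query hierarchy can collapse without the polynomial hierarchy collapsing to it.
\end{abstract}

\section{Introduction}

Much of what is believed about complexity classes rests on theorems saying that some equality would collapse the polynomial hierarchy. The deeper the collapse, the stronger the evidence against the equality. The ideal is a collapse to the very classes assumed equal, for then two open questions turn out to be one. This paper asks how near to that ideal one can come when the assumed equality is a collapse of a boolean hierarchy or of a bounded query hierarchy.

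Let $\diff_m(\Sig{k})$ be the $m$th level of the boolean hierarchy over $\Sig{k}$, so that $\diff_2(\np)=\mathrm{DP}$. Let $\mathcal C\sd\mathcal D$ be the class of symmetric differences of a set in $\mathcal C$ and a set in $\mathcal D$. Kadin~\cite{Kad88} introduced the easy-hard technique and used it to show that $\diff_m(\Sig{k})=\codiff_m(\Sig{k})$ implies $\ph=\Sig{k+2}$. The conclusion was lowered by Wagner, by Chang and Kadin~\cite{CK96} (who reached $\diff_m(\Sig{k+1})$), and by Beigel, Chang, and Ogihara~\cite{BCO93}; see~\cite{HHH98b} for the history. The best previous result, due independently to Hemaspaandra, Hemaspaandra, and Hempel~\cite{HHH98b} and to Reith and Wagner~\cite{RW01}, is
\[
\ph=\diff_m(\Sig{k})\sd\diff_{m-1}(\Sig{k+1}).
\]

For one query versus two, far more is true. Hemaspaandra, Hemaspaandra, and Hempel~\cite{HHH98a} proved that $\p^{\Sig{k}[1]}=\p^{\Sig{k}[2]}$ implies $\ph=\Sig{k}$ when $k>2$, and Buhrman and Fortnow~\cite{BF99} added the case $k=2$. For $k=1$ that implication fails relative to an oracle~\cite{BF99}, but the hypothesis still gives $\p^{\np}=\p^{\np[1]}$~\cite{BF99} and collapses $\ph$ into its second level~\cite{FPS08,CP08}. These results invite the hope that the polynomial hierarchy always falls all the way to a collapsed bounded query hierarchy. That question is Problem~4 of Hemaspaandra, Ramachandran, and Zimand~\cite{HRZ95}, and \cite{HHH98a} points to its main theorem as a partial answer. To our knowledge, for $m\ge2$ nothing has been known that would stop the progression above from continuing all the way down to $\diff_m(\Sig{k})$.

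We find where it stops. First, a collapsed boolean hierarchy does absorb all of $\Del{k+1}$. For all $k,m\ge1$,
\[
\diff_m(\Sig{k})=\codiff_m(\Sig{k})\ \Rightarrow\
\Del{k+1}=\diff_m(\Sig{k})\ \text{ and }\ \ph=\Sig{k}\sd\diff_{m-1}(\Sig{k+1}).
\]
Second, and this is our main result, the collapse of $\ph$ just stated is optimal for relativizable proofs.\footnote{An unrelativized counterexample would in particular have to show that the boolean hierarchy really does collapse.} For all $k\ge1$ and $m\ge2$ there is an oracle relative to which
\[
\diff_m(\Sig{k})=\codiff_m(\Sig{k})\quad\text{but}\quad
\diff_{m-1}(\Sig{k+1})\ne\codiff_{m-1}(\Sig{k+1}).
\]
In that world one cannot even replace $\Sig{k}$ by $\Del{k}$ in our upper bound on $\ph$. So the answer to the question from~\cite{HRZ95} is negative relative to an oracle, at every level $k$ and already for two queries versus three.

We also treat the hypothesis $\ptt{\Sig{k}}{m}=\ptt{\Sig{k}}{(m+1)}$. We show that it implies $\ph=\diff_m(\Sig{k+1})$. This was known for $k\ge2$, via downward collapse~\cite{HHH98a,HHH05}, and for $k=m=1$~\cite{FPS08}. We supply the cases $k=1$, $m\ge2$. By our oracle, for $m\ge2$ no lower level of the boolean or truth-table hierarchy over $\Sig{k+1}$ will do.

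Section~\ref{s:collapse} proves the collapses. Section~\ref{s:simple} builds the oracle for $k=1$, and Section~\ref{s:general} lifts it to all $k$. The oracle constructions can be read independently of Section~\ref{s:collapse}.

\section{Collapses}\label{s:collapse}

\begin{theorem}\label{t:delta}
Let $k,m\ge1$. If $\diff_m(\Sig{k})=\codiff_m(\Sig{k})$, then $\Del{k+1}=\diff_m(\Sig{k})$.
\end{theorem}

\begin{theorem}\label{t:ph}
Let $k,m\ge1$. If $\diff_m(\Sig{k})=\codiff_m(\Sig{k})$, then $\ph=\Sig{k}\sd\diff_{m-1}(\Sig{k+1})$.
\end{theorem}

\begin{theorem}\label{t:query}
Let $k,m\ge1$. If $\ptt{\Sig{k}}{m}=\ptt{\Sig{k}}{(m+1)}$, then $\Del{k+1}=\ptt{\Sig{k}}{m}$ and $\ph=\diff_m(\Sig{k+1})$.
\end{theorem}

As usual, $\ptt{\mathcal C}{m}$ allows $m$ nonadaptive queries to a set in $\mathcal C$. We put $\diff_0(\mathcal C)=\{\emptyset\}$, and we let $\diff_{m+1}(\mathcal C)$ consist of the sets $L_1-L_2$ with $L_1\in\mathcal C$ and $L_2\in\diff_m(\mathcal C)$. We use the following known facts, all of which relativize.
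\begin{enumerate}
\item[(F1)] A set is in $\diff_m(\Sig{k})$ if and only if it consists of the strings lying in an odd number of some $m$ sets from $\Sig{k}$. The $m$ sets may be taken to form a chain~\cite{CGH88,KSW87}.
\item[(F2)] $\ptt{\Sig{k}}{m}=\p\sd\diff_m(\Sig{k})\subseteq\diff_{m+1}(\Sig{k})\subseteq\ptt{\Sig{k}}{(m+1)}$~\cite{KSW87,Wag98}.
\item[(F3)] If $\diff_m(\Sig{k})$ is closed under complementation, then it contains every set decidable with a constant number of queries to $\Sig{k}$~\cite{CGH88}, and $\ph=\Sig{k+2}=\Pii{k+2}$~\cite{Kad88}.
\end{enumerate}

We write the proofs for $k=1$. Let $\Phi_\ell$ be the set of formulas of length at most $\ell$, encoded so that substituting a constant for a variable never increases length. The bound $\ell$ is always given in unary and is large enough that $\Phi_\ell$ contains \emph{false}. If ``formula'' is read as ``circuit with oracle gates,'' the proofs hold relative to any oracle. Taking a $\Sig{k-1}$-complete oracle then gives the theorems for all $k$, again relative to any oracle.

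The first lemma is the usual easy-hard argument~\cite{Kad88,CK96}, in the form we need. The \emph{order} of a sequence is its number of entries.

\begin{lemma}\label{l:easyhard}
Suppose $\diff_m(\np)=\codiff_m(\np)$. There are a $\conp$ predicate ``$s$ is hard at $\ell$'' and an $\np$ predicate ``$G$ is easy for $s$ at $\ell$,'' where $G\in\Phi_\ell$ and $s$ is a sequence over $\Phi_\ell$ of order at most $m$, such that at each $\ell$:
\begin{enumerate}
\item[(a)] the empty sequence is hard, and no sequence of order $m$ is hard;
\item[(b)] if $s$ is hard and $G$ is easy for $s$, then $G$ is unsatisfiable;
\item[(c)] if $s$ is hard and $G$ is unsatisfiable and not easy for $s$, then $(G,s)$ is hard.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $m$-tuple $X$ of formulas, let $c(X)$ be the position of its last satisfiable entry, or $0$ if there is none. The statement $c(X)\ge i$ is in $\np$, and $\{X\mid c(X)\text{ is odd}\}$ is complete for $\diff_m(\np)$. So some polynomial-time map $h$ on $m$-tuples satisfies $c(h(X))\not\equiv c(X)\pmod2$.

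Let $s$ have order $j$. Call $s$ hard if its entries are unsatisfiable and $c(h(X,s))\le m-j$ for all $X\in\Phi_\ell^{m-j}$. For $j<m$, call $G$ easy for $s$ if $c(h(X,G,s))\ge m-j$ for some $X\in\Phi_\ell^{m-j-1}$. The empty sequence is hard, and a hard $s$ of order $m$ would have $c(s)=c(h(s))=0$. This proves~(a). In~(b) we have $c(h(X,G,s))=m-j$, so $c(X,G,s)\ne m-j$. Since $G$ is in position $m-j$ and all later entries are unsatisfiable, $G$ is unsatisfiable. Part~(c) is immediate from the definitions.
\end{proof}

Searching for a hard sequence costs a $\Sig{2}$ query, which Theorem~\ref{t:delta} cannot afford. We therefore build hard sequences only from the queries of the machine being simulated. Such a sequence can be named with logarithmically many bits. This is in the spirit of~\cite{HHH98a}, where the input itself serves as the hard string.

\begin{proof}[Proof of Theorem~\ref{t:delta}]
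We first handle a machine that on input $x$ makes nonadaptive queries $G_1,\dots,G_t\in\Phi_\ell$. Call a sequence \emph{listed} if its entries are among these queries. There are polynomially many listed sequences of each order $j<m$, so the statement that one of them is hard is in $\conp$. With $m-1$ queries we thus find the largest $j$ for which a listed hard sequence of order $j$ exists.

Say that $G_i$ is \emph{confirmed} if, for every listed $s$ of order $j$, either $s$ is not hard or $G_i$ is easy for $s$. Given $j$, this is a conjunction of polynomially many $\np$ statements, and so is in $\np$. A confirmed query is unsatisfiable by~(b). An unsatisfiable query is confirmed by~(c) and the choice of $j$. One further query now asks whether there is an accepting vector of answers in which each ``yes'' has a satisfying assignment and each ``no'' is confirmed. We have used $m$ queries in all, so by~(F3) the language is in $\diff_m(\np)$.

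Now let $M$ make exactly $t$ adaptive queries on input $x$, all in $\Phi_\ell$. An \emph{$s$-run of length $i$} is a simulation of $M(x)$ through its first $i$ queries in which each ``yes'' comes with a satisfying assignment and each ``no'' comes with a witness that the query is easy for $s$. If $s$ is hard, then by~(b) every $s$-run follows the true computation.

Let $s_0$ be empty. Given a hard $s_j$, let $i_j\le t$ be the greatest length of an $s_j$-run. If $i_j<t$, then query number $i_j+1$ of the true computation, call it $G$, is unsatisfiable and not easy for $s_j$. By~(c), $s_{j+1}=(G,s_j)$ is hard. By~(a), we reach $i_j=t$ for some $j<m$.

Given $x$ and $i_0,\dots,i_{j-1}$, an $\np$ machine can reconstruct $s_j$. It guesses an $s_0$-run of length $i_0$, reads off the next query to get $s_1$, and so on. All successful guesses yield the same $s_j$. Hence $i_j$ can be found by binary search with an $\np$ oracle. Once $i_j=t$, a last query asks whether some $s_j$-run of length $t$ accepts. This takes $O(m\log t)$ queries. Asking all the polynomially many possible queries at once, we are in the nonadaptive case.
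\end{proof}

The other two proofs share two devices. The first is the standard mind-change count. We write $\chi_L$ for the characteristic function of $L$.

\begin{lemma}\label{l:mind}
Let $C_{j,\beta}\in\Sig{2}$ for $1\le j\le J$ and $\beta\in\bit$. Suppose that each $x$ lying in none of these sets is outside $L$. Suppose also that for each other $x$, and for the largest $j$ with $x\in C_{j,0}\cup C_{j,1}$, we have $x\in C_{j,\beta}$ only for $\beta=\chi_L(x)$. Then $L\in\diff_J(\Sig{2})$.
\end{lemma}

\begin{proof}
Give $C_{j,\beta}$ as its weight whichever of $j-1$ and $j$ has parity $\beta$. For $1\le i\le J$, let $S_i$ be the union of the sets of weight at least $i$. The number of $S_i$ containing $x$ is the largest weight of a set containing $x$, or $0$ if there is none. That weight is attained at the largest $j$, so it has parity $\chi_L(x)$. Apply~(F1).
\end{proof}

For the second device, let $L\in\ph$ and assume $\ph=\Sig{3}=\Pii{3}$. There are polynomial-time computable formulas $\varphi^\beta_{x,y,z}\in\Phi_\ell$, with $\ell$ polynomial in $|x|$, such that
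\[
\chi_L(x)=\beta\iff(\exists y)(\forall z)[\varphi^\beta_{x,y,z}\text{ is satisfiable}].
\]
All quantifiers here and below are polynomially bounded. For an $\np$ predicate $E$ on formulas, possibly with parameters, let $R_\beta(x,E)$ be the $\Sig{2}$ statement
\[
(\exists y)\,\neg(\exists z)[E(\varphi^\beta_{x,y,z})].
\]
Call $E$ \emph{exact at $\ell$} if on $\Phi_\ell$ it holds of precisely the unsatisfiable formulas. In that case $R_\beta(x,E)$ holds if and only if $\chi_L(x)=\beta$.

\begin{proof}[Proof of Theorem~\ref{t:ph}]
We refine the counting of~\cite{CK96,HHH98b,RW01} by looking at two lengths at once. Let $L\in\ph$; by~(F3) the device above applies. Let $E_{s,\ell}$ be the predicate ``easy for $s$ at $\ell$,'' and let $\epsilon$ be the empty sequence. By Lemma~\ref{l:easyhard}, $E_{s,\ell}$ is exact at $\ell$ whenever $s$ is a hard sequence of the largest possible order at $\ell$.

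The $\np$ statement $(\exists z)[E_{\epsilon,\ell}(\varphi^1_{x,y,z})]$ is equivalent to the satisfiability of a polynomial-time computable formula $\psi_{x,y}\in\Phi_{\ell'}$, where $\ell'\ge\ell$ is polynomial in $|x|$. Define the $\np$ set
\[
Z=\{x\mid(\exists y)[E_{\epsilon,\ell'}(\psi_{x,y})]\}.
\]
For $1\le j\le m-1$, put $x$ in $C_{j,\beta}$ if, for some $\ell''\in\{\ell,\ell'\}$, some $s$ of order $j$ is hard at $\ell''$ and satisfies $R_{\beta\oplus\chi_Z(x)}(x,E_{s,\ell''})$. These sets are in $\Sig{2}$.

Let $j$ be the largest order of a sequence that is hard at $\ell$ or at $\ell'$. If $j=0$, then $x$ is in none of the sets. Moreover $E_{\epsilon,\ell}$ and $E_{\epsilon,\ell'}$ are both exact, so $x\notin L\sd Z$. If $j\ge1$, then $x$ is in no set of index above $j$, and every hard sequence of order $j$ gives an exact predicate. So $x\in C_{j,\beta}$ if and only if $\beta=\chi_{L\sd Z}(x)$. By Lemma~\ref{l:mind}, $L\sd Z\in\diff_{m-1}(\Sig{2})$.
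\end{proof}

The proof of Theorem~\ref{t:query} uses a different kind of hard sequence, which grows by two formulas at a time. Its use of self-reducibility comes from Buhrman and Fortnow~\cite{BF99}. Its use of short lists of counterexamples comes from Fortnow, Pavan, and Sengupta~\cite{FPS08}.

\begin{proof}[Proof of Theorem~\ref{t:query}]
By~(F2), $\diff_{m+1}(\np)=\p\sd\diff_m(\np)$, which is closed under complementation. We use only this consequence of the hypothesis. Theorem~\ref{t:delta} now gives the first assertion, and~(F3) gives $\ph=\Sig{3}=\Pii{3}$. Fix $L\in\ph$, with $\ell$ and $R_\beta$ as above.

Let $\parity(X)$ be the parity of the number of satisfiable entries of a tuple $X$. On $(m+1)$-tuples we have $\parity(X)\equiv b(X)+c(X)\pmod 2$, where $b$ is a polynomial-time computable bit, $0\le c\le m$, and ``$c(X)\ge i$'' is in $\np$.

For a sequence $s$ of $j\le m$ \emph{pairs} from $\Phi_\ell$, we define functions $b_s$ and $c_s$ on $\Phi_\ell^{m+1-j}$. For empty $s$ they are $b$ and $c$. Let $s'$ be $s$ followed by $(G_1,G_2)$, and put $G_0=\mathit{false}$. Given $X$, take the first pair of indices $0\le a<a'\le2$ with $b_s(X,G_a)=b_s(X,G_{a'})$, and set
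\[
b_{s'}(X)=b_s(X,G_a),\qquad c_{s'}(X)=\min\{c_s(X,G_a),\,c_s(X,G_{a'})\}.
\]
By induction, $b_s$ is computable in polynomial time and ``$c_s(X)\ge i$'' is in $\np$. If all formulas in $s$ are unsatisfiable, then also $\parity(X)\equiv b_s(X)+c_s(X)$, because each minimum is taken over two numbers of the same parity.

Call $s$ \emph{hard} if its formulas are unsatisfiable and $c_s\le m-j$ everywhere. This is a $\conp$ predicate, and the empty sequence is hard. If $s$ is hard of order $m$, then $b_s$ decides satisfiability on $\Phi_\ell$.

Let $s$ be hard of order $j<m$. Say that $G,G'\in\Phi_\ell$ are \emph{linked} if some $X\in\Phi_\ell^{m-j}$ satisfies
\[
b_s(X,G)=b_s(X,G'),\qquad c_s(X,G)\ge m-j,\qquad c_s(X,G')\ge m-j.
\]
Both values of $c_s$ then equal $m-j$, so linked formulas are both satisfiable or both unsatisfiable. Call $G$ \emph{plain} if it is linked with \emph{false}, or if it has no variables and is false. Let $E_s(G)$ hold if $G$ is plain, or if $G$ is linked with a formula whose two restrictions on its first variable are both plain. Then $E_s$ is an $\np$ predicate that holds only of unsatisfiable formulas.

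We claim that $E_s$ is exact if no hard sequence has order $j+1$. Suppose instead that $G_2\in\Phi_\ell$ is unsatisfiable and $E_s(G_2)$ fails. Let $G_1\in\Phi_\ell$ be an unsatisfiable formula that is not plain and has as few variables as possible. It has a variable, and both its restrictions are plain. Hence no two of $G_0,G_1,G_2$ are linked. Each minimum in the definition of $c_{s'}$ is therefore at most $m-j-1$, and $s'$ is hard. This proves the claim.

Let $r=18m(\ell+1)+1$. A \emph{refutation} is a list of $r$ formulas in $\Phi_\ell$ such that, for every $s$ of order $m$, $b_s$ misjudges the satisfiability of one of them. A \emph{committee} is a list of $r$ sequences $s$ of order $m$ such that the majority vote of their functions $b_s$ decides satisfiability on $\Phi_\ell$. Both can be checked in $\p^{\np}$, the latter by self-reducibility.

A refutation or a committee always exists, by the sampling argument of~\cite{LY94}. Indeed, by the minimax theorem there is either a distribution on formulas under which every $b_s$ errs with probability at least $1/3$, or a distribution on sequences under which every formula is misjudged with probability at most $1/3$. Draw $r$ independent samples. They fail to form a refutation in the first case with probability at most $2^{2m(\ell+1)}(2/3)^r<1$. By Hoeffding's inequality, they fail to form a committee in the second case with probability at most $2^{\ell+1}e^{-r/18}<1$.

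For $1\le j\le m$, put $x$ in $C_{j,\beta}$ if a refutation exists and some hard $s$ of order $j-1$ satisfies $R_\beta(x,E_s)$. Also put $x$ in $C_{m,\beta}$ if $R_\beta(x,E)$ holds, where $E$ is the predicate ``voted unsatisfiable'' of some committee. These sets are in $\Sig{2}$. If a refutation exists, the largest order $j^*$ of a hard sequence is less than $m$. The first rule then puts $x$ in no set of index above $j^*+1$, and at index $j^*+1$ it puts $x$ in just the set with $\beta=\chi_L(x)$. If a committee exists, the second rule puts $x$ in just $C_{m,\chi_L(x)}$. At least one of the rules applies, so Lemma~\ref{l:mind} gives $L\in\diff_m(\Sig{2})$.
\end{proof}

\section{Optimality: Simple Case}\label{s:simple}

We now build the oracle for $k=1$. The extra oracle $C$ in the statement is needed only in Section~\ref{s:general}.

\begin{theorem}\label{t:simple}
Let $m\ge2$ and let $C$ be any oracle. There is an oracle $A$ with $C\in\p^A$ relative to which $\diff_m(\np)=\codiff_m(\np)$ and $\diff_{m-1}(\Sig{2})\ne\codiff_{m-1}(\Sig{2})$.
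\end{theorem}

As in Baker and Selman's separation of $\Sig{2}$ from $\Pii{2}$~\cite{BS79}, part of the oracle is arranged in rows, and the test language asks about empty rows. We empty $m-1$ rows one after another, in such a way that no $\Sig{2}$ statement under attack changes from true to false. Meanwhile a $\codiff_m(\np)$-hard set must remain encoded in the oracle. Ko~\cite{Ko89} also combines encoding with random restrictions. The difficulty here is that the encoded answers depend on which rows are empty, and yet no $\np$ machine may be able to certify that a row is empty.

Two ideas resolve this. First, a code string is present exactly when certain rows hold certain values, so emptying a row only deletes code strings. An answer can then change only when one of its $m$ blocks of code strings becomes empty, and $m$ blocks turn out to be just enough for $m-1$ rows. Second, we use a switching lemma whose random restriction never empties a row, but whose decision tree remains correct when rows are empty.

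\begin{definition}
Let $V$ be a finite set of \emph{rows}, each row $y$ having a finite nonempty set $\Gamma_y$ of values.
\begin{enumerate}
\item A \emph{configuration} $\sigma$ assigns to each row $y$ an element of $\Gamma_y\cup\{\bot\}$. A row with $\sigma(y)=\bot$ is a \emph{hole}.
\item A \emph{term} $T$ of width $w$ names at most $w$ rows, and for each of them a set $T_y\subseteq\Gamma_y\cup\{\bot\}$ \emph{that meets $\Gamma_y$}. It is true of $\sigma$ if $\sigma(y)\in T_y$ for each named row. A \emph{DNF of width $w$} is an ordered disjunction of such terms.
\item Given probabilities $0<p_y\le1/2$, a \emph{random restriction} $\rho$ independently leaves each row $y$ \emph{free} with probability $p_y$, and otherwise gives it a uniformly random value in $\Gamma_y$.
\end{enumerate}
\end{definition}

Thus a term may tolerate a hole but can never demand one. Fixing some rows, whether to values or to $\bot$, turns a DNF into a DNF of no greater width on the other rows.

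Fix a nondeterministic oracle machine whose paths on input $q$ make at most $|q|$ queries, each of length at most $|q|$, and whose language $K^X$ is $\np^X$-complete for every $X$, under reductions that use no oracle. The standard universal machine will do.

\begin{lemma}\label{l:dnf}
Let $q$ be a string with $|\Gamma_y|>|q|$ for all $y$. Suppose that some of the strings of length at most $|q|$ carry a \emph{label}, which is a hole-free assignment to at most $\lambda$ rows. Let $X_\sigma$ consist of the labeled strings whose labels $\sigma$ extends. Then ``$q\in K^{X_\sigma}$'' is expressed by a DNF of width $\lambda|q|$.
\end{lemma}

\begin{proof}
Consider an accepting path together with the answers it presumes. An unlabeled string is always answered ``no.'' For a labeled string, ``yes'' is a conjunction of at most $\lambda$ equations $\sigma(y)=\gamma$, and ``no'' is a disjunction of inequations $\sigma(y)\ne\gamma$. Distribute, and discard the unsatisfiable conjunctions. Each remaining conjunction names at most $\lambda|q|$ rows and has at most $|q|$ inequations. A named row is thus either set to a value in $\Gamma_y$ or barred from fewer than $|\Gamma_y|$ values. In both cases its allowed set meets $\Gamma_y$.
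\end{proof}

The next lemma is a variant of H{\aa}stad's switching lemma~\cite{Has86}, for several formulas at once as in~\cite{Has14}. The proof is Razborov's encoding argument (see~\cite{Bea94}). We give it in full in order to check that holes do no harm.

\begin{lemma}\label{l:switch}
Let $F_1,\dots,F_M$ be DNFs of width $w$, let $D\ge1$, and suppose $p_y|\Gamma_y|^2\le\delta$ for all $y$. Except with probability at most $(8\delta Mw)^D$ over $\rho$, there is a decision tree of depth less than $D$ that queries only free rows and determines $F_1(\sigma),\dots,F_M(\sigma)$ for every configuration $\sigma$ extending $\rho$, whatever holes $\sigma$ has.
\end{lemma}

\begin{proof}
A term $T$ is \emph{dead} under a partial assignment $\alpha$ if $\alpha$ gives some row $y$ of $T$ a value outside $T_y$. A DNF is \emph{settled} by $\alpha$ if all its terms are dead, or if $\alpha$ assigns all rows of some term that is not dead. The tree starts with $\alpha=\rho$ and works in rounds. In each round it takes the first unsettled $F_i$ and the first term $T$ of $F_i$ that is not dead. It queries the unassigned rows of $T$, of which there is at least one, and adds the answers to $\alpha$. It stops when every $F_i$ is settled. Call $\rho$ \emph{bad} if this tree makes at least $D$ queries on some $\sigma$ extending $\rho$.

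For each bad $\rho$ fix such a $\sigma$, and let $y_1,\dots,y_D$ be the first $D$ rows queried. Extend $\rho$ to $\rho^*$ by giving each $y_a$ a value in $T_{y_a}\cap\Gamma_{y_a}$, where $T$ is the term of the round that queried $y_a$. Note that $\rho^*$ has no holes. The \emph{record} of $\rho$ lists, for each $a$, the index $i$ of that round, the position of $y_a$ in $T$, a bit telling whether $y_a$ is the last of $y_1,\dots,y_D$ in its round, and the answer $\sigma(y_a)$.

From $\rho^*$ and the record we can recover $\rho$, round by round. Suppose the rows of all earlier rounds have been identified, and overwrite their values in $\rho^*$ by the recorded answers. The result extends the assignment $\alpha$ with which the current round began, so the terms of $F_i$ before $T$ are dead under it. The term $T$ is not dead under it, since each row $y$ of $T$ is assigned by $\alpha$, or has received a value in $T_y$, or is unassigned. So we can identify $T$, and the record then identifies the rows of this round. In the end we know $y_1,\dots,y_D$, and hence $\rho$.

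We have $\Pr[\rho]\le\Pr[\rho^*]\prod_{a=1}^D 2p_{y_a}|\Gamma_{y_a}|$. Fix $\rho^*$ and sum this product over all records that can accompany $\rho^*$, one entry at a time. Given the earlier entries, the first three components of an entry have at most $2Mw$ possibilities, and they determine its row $y$. The answer then has at most $2|\Gamma_y|$ possibilities. Each entry thus contributes a factor of at most $2Mw\cdot4\delta$. Summing over $\rho^*$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:simple}]
The oracle $A$ contains only strings of the following three kinds.
\begin{itemize}
\item The strings $0z$ with $z\in C$, all of which are in $A$.
\item \emph{Test strings} $10y\gamma$ with $|y|=|\gamma|$. This common length is the \emph{size} of the test string.
\item \emph{Code strings} $11\langle x,i,v\rangle$ with $1\le i\le m$ and $|v|=|x|^3$. Those with given $x$ and $i$ form the \emph{block} $(x,i)$. Each has length greater than $|x|^3$.
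\end{itemize}

Read each string $x$ as an $m$-tuple $(q_1,\dots,q_m)$ with $|q_i|\le|x|$. Let $f^X(x)=1$ if an even number of the $q_i$ are in $K^X$, and $f^X(x)=0$ otherwise. This value depends only on oracle strings of length at most $|x|$. By~(F1), $\{x\mid f^X(x)=1\}$ is hard for $\codiff_m(\np^X)$. Say that $x$ is \emph{coded correctly} in $X$ if the blocks $(x,i)$ that meet $X$ are exactly those with $i\le c$, for some $c\in\{0,\dots,m\}$ with $c\equiv f^X(x)\pmod2$. Whether a block meets $A$ is an $\np^A$ question. So if every $x$ is coded correctly in $A$, then $\diff_m(\np^A)=\codiff_m(\np^A)$.

Let $e_n$ be the number of $y\in\bit^n$ such that no test string $10y\gamma$ of size $n$ is in $A$, and let
\[
L=\{0^n\mid\min(e_n,m-1)\text{ is odd}\}.
\]
For fixed $j$ the statement $e_n\ge j$ is $\Sig{2}$ relative to $A$, so $L$ is in $\diff_{m-1}(\Sig{2})$ relative to $A$. Every $\Sig{2}$ set relative to $A$ has the form $\{x\mid(\exists u)[g(x,u)\notin K^A]\}$, where $u$ is polynomially bounded and $g$ is computable in polynomial time with no oracle. By~(F1), it suffices to meet the following requirement for each of the countably many tuples of such descriptions $S_1,\dots,S_{m-1}$, with functions $g_1,\dots,g_{m-1}$:
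\begin{equation}\label{e:req}
\text{for some $n$,}\qquad 0^n\in L\iff\text{$0^n$ is in an odd number of the $S_i$.}
\end{equation}
For then $\overline L$ is not in $\diff_{m-1}(\Sig{2})$ relative to $A$.

Say that $A$ is \emph{built below $\ell$} if we have decided exactly the test strings of size less than $\ell$ and the blocks of all $x$ with $|x|<\ell$, and each such $x$ is coded correctly. All strings of length at most $\ell$ are then decided. We can always pass from $\ell$ to $\ell+1$: omit the test strings of size $\ell$, and for each $x$ of length $\ell$ put one string in block $(x,1)$ if $f^A(x)=1$, leaving its blocks otherwise empty. We now describe a stage that meets one requirement~\eqref{e:req}.

\medskip\noindent\emph{Parameters.}
Choose $d\ge1$ such that $|g_i(0^n,u)|<n^{2^d}$ for all $n\ge2$, all $i$, and all admissible $u$. Put
\[
t=n^{2^d},\qquad \lambda=(m+2)t,\qquad w=\lambda t,\qquad M=m(t+1)^{m-1},\qquad p=\frac1{32Mwt^2}.
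\]
Since $t$ and $1/p$ are polynomial in $n$, we can choose $n$ beyond the part of $A$ built so far, with
\[
n\ge2m+5,\qquad t\le2^n,\qquad (p/2)^{d+1}2^n\ge m(t+1).
\]
Build $A$ below $n$. The rows are $V_0=\bit^n$. All rows have $p_y=p$ and the same value set $\Gamma$, consisting of $t$ strings of length $n$. With $\delta=pt^2$, the bound in Lemma~\ref{l:switch} is $4^{-D}$.

We shall label strings, using at most $\lambda$ rows per label. As in Lemma~\ref{l:dnf}, this defines an oracle $A_\sigma$ for each configuration $\sigma$. Strings already in $A$ get the empty label. For $y\in V_0$ and $\gamma\in\Gamma$, the test string $10y\gamma$ gets the label $y\mapsto\gamma$. Thus $e_n$ in $A_\sigma$ is the number of holes of $\sigma$. The only other strings to be labeled are code strings for those $x$ with $n\le|x|<t$.

\medskip\noindent\emph{Coding.}
We proceed in rounds $j=0,\dots,d-1$. Round $j$ treats the strings $x$ with $n^{2^j}\le|x|<n^{2^{j+1}}$. It begins with a set $V_j$ of at least $(p/2)^j2^n$ free rows and a hole-free assignment $\rho_j$ to all other rows. The code strings of this and later rounds are longer than $n^{2^{j+1}}$. Hence $f^{A_\sigma}(x)$ is already defined for every $\sigma$ and every $x$ of this round. By Lemma~\ref{l:dnf}, each statement $q_i\in K^{A_\sigma}$, for $q_i$ a component of $x$, is a DNF of width $w$.

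For each such $x$ and each $H\subseteq V_j$ with $|H|\le m-1$, consider the following family of at most $M$ DNFs on the rows $V_j-H$. Take the $m$ DNFs of the components of $x$, apply $\rho_j$, and fix the rows of $H$ to elements of $\Gamma\cup\{\bot\}$ in all possible ways. Choose one random restriction on $V_j$, and apply Lemma~\ref{l:switch} to each family with $D=(m+1)|x|$. There are at most $(2^n+1)^{m-1}\le2^{mn}$ sets $H$. So the probability that some family has no tree is at most
\[
\sum_{\ell\ge n}2^\ell\,2^{m\ell}\,4^{-(m+1)\ell}<\tfrac14 .
\]
By Chebyshev's inequality, fewer than $p|V_j|/2$ rows stay free with probability at most $4/(p|V_j|)\le1/4$. Fix a restriction avoiding both events. Let $V_{j+1}$ be its set of free rows, and let $\rho_{j+1}$ be its union with $\rho_j$.

A \emph{certificate} for $x$ is a pair $(\pi,H)$ with these properties:
\begin{itemize}
\item $H\subseteq V_{j+1}$ and $|H|\le m-1$;
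\item $\pi$ is a hole-free assignment to some rows of $V_{j+1}-H$, and $|\mathrm{dom}\,\pi|+|H|\le(m+2)|x|$;
\item among the configurations $\sigma$ extending $\rho_{j+1}$ and $\pi$, the value $f^{A_\sigma}(x)$ depends only on the restriction of $\sigma$ to $H$.
\end{itemize}
The \emph{value} of the certificate is the value that $f^{A_\sigma}(x)$ takes on these configurations when all rows of $H$ are holes. Its \emph{weight} is whichever of $m-|H|-1$ and $m-|H|$ has the same parity as its value. Weights lie in $\{0,\dots,m\}$. The certificate \emph{fits} $\sigma$ if $\sigma$ extends $\pi$. Observe that fitting puts no condition on the rows of $H$.

Since $2n(m+2)|x|+1\le|x|^3$, the assignments $\pi$ occurring in certificates for $x$ have distinct encodings $v(\pi)$ of length $|x|^3$. For each certificate $(\pi,H)$ and each $i$ from $1$ up to its weight, give $11\langle x,i,v(\pi)\rangle$ the label $\pi$. No other strings in the blocks of $x$ are labeled.

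\medskip\noindent\emph{Claim.} If $\sigma$ extends $\rho_{j+1}$ and has at most $m-1$ holes, then $x$ is coded correctly in $A_\sigma$.

\smallskip
Let $H$ be the set of holes of $\sigma$, and let $\pi$ consist of the answers that the tree for $(x,H)$ receives on $\sigma$. That tree queries no row of $H$, so $\pi$ has no holes. Its answers determine the DNFs for every way of fixing $H$. Thus $(\pi,H)$ is a certificate that fits $\sigma$.

Now let $h$ be the least size of $H$ over all certificates $(\pi,H)$ that fit $\sigma$. In a fitting certificate with $|H|=h$, every row $y\in H$ is a hole of $\sigma$. Otherwise we could remove $y$ from $H$ and add $y\mapsto\sigma(y)$ to $\pi$, obtaining a fitting certificate with a smaller $H$. So all fitting certificates with $|H|=h$ have the value $f^{A_\sigma}(x)$. They have a common weight $c\ge m-h-1$, with $c\equiv f^{A_\sigma}(x)\pmod2$. Every other fitting certificate has $|H|\ge h+1$, and so has weight at most $m-h-1\le c$. Hence block $(x,i)$ meets $A_\sigma$ exactly when $i\le c$. This proves the claim.

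\medskip\noindent\emph{Diagonalization.}
After these rounds, apply Lemma~\ref{l:switch} once more on $V_d$, with $D=t$, separately to each DNF ``$q\in K^{A_\sigma}$'' with $|q|<t$. The total failure probability is at most $2^t4^{-t}\le1/4$. As before, we obtain a hole-free $\rho_{d+1}$ extending $\rho_d$ whose set $V_{d+1}$ of free rows has size at least $(p/2)^{d+1}2^n\ge m(t+1)$. For each $q$ with $|q|<t$, a tree of depth less than $t$ decides $q\in K^{A_\sigma}$ on all $\sigma$ extending $\rho_{d+1}$.

We define extensions $\sigma_0,\dots,\sigma_{m-1}$ of $\rho_{d+1}$, where $\sigma_a$ has exactly $a$ holes. Let $\sigma_0$ be any hole-free extension. Given $\sigma_a$ with $a<m-1$, choose a witness $u_i$ for each $i$ such that $0^n\in S_i$ relative to $A_{\sigma_a}$. On $\sigma_a$, the trees for the strings $g_i(0^n,u_i)$ together query at most $(m-1)t$ rows. So some row of $V_{d+1}$ is neither queried nor already a hole. Make it a hole, to obtain $\sigma_{a+1}$. Each $u_i$ is still a witness relative to $A_{\sigma_{a+1}}$.

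Let $c_a$ be the number of $i$ with $0^n\in S_i$ relative to $A_{\sigma_a}$. We have shown that $c_0\le c_1\le\dots\le c_{m-1}\le m-1$. Relative to $A_{\sigma_a}$, we have $0^n\in L$ if and only if $a$ is odd. If~\eqref{e:req} failed at $n$ for every $a$, then $c_a$ would be odd exactly for even $a$. This would force $c_0\ge1$ and $c_{a+1}>c_a$, and hence $c_{m-1}\ge m$, which is impossible.

Choose an $a$ for which~\eqref{e:req} holds at $n$. Let $A$ agree with $A_{\sigma_a}$ on the test strings of size less than $t$ and on the blocks of all $x$ with $|x|<t$. By the claim, $A$ is now built below $t$. Neither side of~\eqref{e:req} at $n$ depends on an undecided string, so the requirement is met permanently. This ends the stage. Running one stage for each requirement defines $A$.
\end{proof}

\section{Optimality: General Case}\label{s:general}

We now extend Theorem~\ref{t:simple} to every level of the polynomial hierarchy. In this section, $\Sigma_j^{p,X}$ denotes $\Sig{j}$ relative to $X$.

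\begin{theorem}\label{t:general}
Let $k\ge1$ and $m\ge2$, and let $C$ be any oracle. There is an oracle $A$ with $C\in\p^A$ relative to which $\diff_m(\Sig{k})=\codiff_m(\Sig{k})$ and $\diff_{m-1}(\Sig{k+1})\ne\codiff_{m-1}(\Sig{k+1})$.
\end{theorem}

There is no need to repeat the construction. The following lemma shifts a whole relativized hierarchy up by one level. It is a polynomial-time analog of jump inversion in recursion theory. Its proof uses the idea behind H{\aa}stad's block restrictions~\cite{Has86} and the random projections of Rossman, Servedio, and Tan~\cite{RST15}.

\begin{lemma}\label{l:jump}
For every oracle $C$ there is an oracle $T$ with the following property. For every $A$ with $T\in\p^A$, there is a $B$ with $C\in\p^B$ such that $\Sigma_{j+1}^{p,B}=\Sigma_j^{p,A}$ for all $j\ge1$.
\end{lemma}

\begin{proof}
For each $n\ge1$, the rows of \emph{size} $n$ are the triples $y=(z,b,u)$ with $z\in\bit^n$, $b\in\bit$, and $u\in\bit^{4n}$. For such a row let $\Gamma_y=\bit^n$ and $p_y=2^{-3n}$, so that $p_y|\Gamma_y|^2=2^{-n}$. A configuration $\sigma$ of all the rows defines the oracle
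\[
B_\sigma=\{0z\mid z\in C\}\cup\{1zbu\gamma\mid\sigma(z,b,u)=\gamma\ne\bot\}.
\]
Choose a random restriction $\rho$ of all the rows. The probability that some pair $(z,b)$ with $|z|=n$ has no free row $(z,b,u)$ is at most $2^{n+1}e^{-2^n}$.

For a length $\ell\ge1$, call a row of size $n$ \emph{small} if $2^n<32\ell$. At most $r(\ell)=4(32\ell)^6$ strings $1zbu\gamma$ belong to small rows. Fix a string $q$ of length $\ell$ and a setting $\eta$ of the oracle on these strings. By Lemma~\ref{l:dnf}, ``$q\in K^{B_\sigma}$'' becomes a DNF of width $\ell$ on finitely many rows, each of size at most $\ell$ and none of them small. Apply Lemma~\ref{l:switch} with $M=1$, $\delta=1/(32\ell)$, and $D=r(\ell)+\ell$. The probability that some pair $(q,\eta)$ with $|q|=\ell$ has no tree of depth less than $D$ is at most $2^{\ell+r(\ell)}4^{-D}\le2^{-\ell}$.

Both failure probabilities are summable. By the Borel--Cantelli lemma, we can fix a $\rho$ for which only finitely many pairs $(z,b)$ lack a free row and only finitely many pairs $(q,\eta)$ lack a tree. Let $T$ encode $\rho$ and the trees. That is, with oracle $T$ one can compute in polynomial time the status of any row under $\rho$. One can also compute, from $q$, $\eta$, and a list of answers, the next query or the output of the tree for $(q,\eta)$. None of this depends on $A$.

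Now let $T\in\p^A$. Extend $\rho$ to a configuration $\sigma$ by making each free row $(z,b,u)$ a hole if $\chi_A(z)=b$, and giving it the value $0^{|z|}$ otherwise. Put $B=B_\sigma$. Clearly $C\in\p^B$.

The value of $\sigma$ on a given row is computable in polynomial time relative to $A$. So on input $q$ we can compute the true setting $\eta$ and run the tree for $(q,\eta)$, handling the finitely many exceptions by a table. Thus $K^B\in\p^A$, and therefore $\Sigma_2^{p,B}\subseteq\np^A$. Conversely, for all but finitely many $z$,
\[
\chi_A(z)=b\iff(\exists u\in\bit^{4|z|})(\forall\gamma\in\bit^{|z|})[1zbu\gamma\notin B].
\]
So $A$ and $\overline A$ are both in $\Sigma_2^{p,B}$. By guessing an accepting path and verifying each of its oracle answers, we get $\np^A\subseteq\Sigma_2^{p,B}$. This proves the case $j=1$. The other cases follow by induction, since $\Sigma_{j+1}^{p,X}=\np^{\Sigma_j^{p,X}}$ for all $X$ and all $j\ge1$.
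\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
We use induction on $k$. The case $k=1$ is Theorem~\ref{t:simple}. Given $C$, take $T$ from Lemma~\ref{l:jump}, and apply the statement for $k$ to $T$ to obtain an oracle $A$ with $T\in\p^A$. The lemma gives a $B$ with $C\in\p^B$, $\Sigma_{k+1}^{p,B}=\Sigma_k^{p,A}$, and $\Sigma_{k+2}^{p,B}=\Sigma_{k+1}^{p,A}$. So $B$ witnesses the statement for $k+1$.
\end{proof}

To match Theorem~\ref{t:ph} exactly, we invoke a downward collapse of Hemaspaandra, Hemaspaandra, and Hempel~\cite[Theorem~3.4 of the arXiv version]{HHH05}, whose proof relativizes. For all $k,j\ge1$,
\begin{equation}\label{e:hhh}
\Del{k}\sd\diff_j(\Sig{k+1})=\Sig{k}\sd\diff_j(\Sig{k+1})\ \Rightarrow\ \diff_j(\Sig{k+1})=\codiff_j(\Sig{k+1}).
\end{equation}

\begin{corollary}\label{c:exact}
For all $k\ge1$ and $m\ge2$, there is an oracle relative to which
\[
\diff_m(\Sig{k})=\codiff_m(\Sig{k})=\ptt{\Sig{k}}{m}=\ptt{\Sig{k}}{(m+1)}=\Del{k+1}
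\]
and
\[
\ptt{\Sig{k+1}}{(m-1)}\subseteq\Del{k}\sd\diff_{m-1}(\Sig{k+1})\subsetneq\Sig{k}\sd\diff_{m-1}(\Sig{k+1})=\ph.
\]
\end{corollary}

\begin{proof}
Take the oracle of Theorem~\ref{t:general}. The first line follows from Theorem~\ref{t:delta} and~(F2). In the second line, the first inclusion is~(F2), the strictness is~\eqref{e:hhh} with $j=m-1$, and the equality is Theorem~\ref{t:ph}.
\end{proof}

\begin{corollary}\label{c:two}
For every $k\ge1$, there is an oracle relative to which $\p^{\Sig{k}[2]}=\p^{\Sig{k}[3]}=\Del{k+1}$ but $\Sig{k+1}\ne\Pii{k+1}$. In particular, the bounded query hierarchy over $\Sig{k}$ collapses and $\ph$ does not collapse to it.
\end{corollary}

\begin{proof}
Take $m=2$ in Theorem~\ref{t:general} and apply Theorem~\ref{t:delta}.
\end{proof}

We close with three remarks. First, Corollary~\ref{c:two} shows that the theorems of~\cite{HHH98a,BF99,FPS08} on one query versus two are a phenomenon of the first level of the query hierarchy. With one more query on each side, relativizable proofs cannot reach even $\ph=\Sig{k+1}$.

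Second, it is shown in~\cite{HHH05} that if $0<i<k-1$ and $\Sig{i}\sd\diff_j(\Sig{k})$ is closed under complementation, then so is $\diff_j(\Sig{k})$. No relativizable proof extends this to $i=k-1$. Indeed, relative to the oracle of Theorem~\ref{t:general}, the class $\Sig{k}\sd\diff_{m-1}(\Sig{k+1})$ is all of $\ph$, while $\diff_{m-1}(\Sig{k+1})$ is not closed under complementation.

Third, a collapse of the boolean hierarchy over $\np$ implies $\conp\subseteq\np/\mathrm{poly}$, with a hard sequence of largest order as the advice~\cite{Kad88}. Yap~\cite{Yap83} proved that this inclusion implies $\ph=\Sig{3}$. By Theorem~\ref{t:simple}, no relativizable proof can lower Yap's conclusion to $\Sig{2}$, or to any fixed level of the boolean hierarchy over $\Sig{2}$.

\begin{thebibliography}{HHH98b}

\bibitem[BCO93]{BCO93} R.~Beigel, R.~Chang, and M.~Ogiwara. A relationship between difference hierarchies and relativized polynomial hierarchies. \emph{Mathematical Systems Theory}, 26(3):293--310, 1993.

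\bibitem[Bea94]{Bea94} P.~Beame. A switching lemma primer. Technical report, University of Washington, 1994.

\bibitem[BF99]{BF99} H.~Buhrman and L.~Fortnow. Two queries. \emph{Journal of Computer and System Sciences}, 59(2):182--194, 1999.

\bibitem[BS79]{BS79} T.~Baker and A.~Selman. A second step toward the polynomial hierarchy. \emph{Theoretical Computer Science}, 8:177--187, 1979.

\bibitem[CGH+88]{CGH88} J.~Cai, T.~Gundermann, J.~Hartmanis, L.~Hemachandra, V.~Sewelson, K.~Wagner, and G.~Wechsung. The boolean hierarchy I: Structural properties. \emph{SIAM Journal on Computing}, 17(6):1232--1252, 1988.

\bibitem[CK96]{CK96} R.~Chang and J.~Kadin. The boolean hierarchy and the polynomial hierarchy: A closer connection. \emph{SIAM Journal on Computing}, 25(2):340--354, 1996.

\bibitem[CP08]{CP08} R.~Chang and S.~Purini. Amplifying $\mathrm{ZPP}^{\mathrm{SAT}[1]}$ and the two queries problem. In \emph{Proc.\ 23rd IEEE Conference on Computational Complexity}, 2008.

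\bibitem[FPS08]{FPS08} L.~Fortnow, A.~Pavan, and S.~Sengupta. Proving SAT does not have small circuits with an application to the two queries problem. \emph{Journal of Computer and System Sciences}, 74(3):358--363, 2008.

\bibitem[H{\aa}s86]{Has86} J.~H{\aa}stad. Almost optimal lower bounds for small depth circuits. In \emph{Proc.\ 18th ACM Symposium on Theory of Computing}, pages 6--20, 1986.

\bibitem[H{\aa}s14]{Has14} J.~H{\aa}stad. On the correlation of parity and small-depth circuits. \emph{SIAM Journal on Computing}, 43(5):1699--1708, 2014.

\bibitem[HHH98a]{HHH98a} E.~Hemaspaandra, L.~Hemaspaandra, and H.~Hempel. A downward collapse within the polynomial hierarchy. \emph{SIAM Journal on Computing}, 28(2):383--393, 1998. arXiv:cs/9910007.

\bibitem[HHH98b]{HHH98b} E.~Hemaspaandra, L.~Hemaspaandra, and H.~Hempel. What's up with downward collapse: Using the easy-hard technique to link boolean and polynomial hierarchy collapses. \emph{SIGACT News}, 29(3):10--22, 1998. arXiv:cs/9910002.

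\bibitem[HHH05]{HHH05} E.~Hemaspaandra, L.~Hemaspaandra, and H.~Hempel. Extending downward collapse from 1-versus-2 queries to $m$-versus-$m+1$ queries. \emph{SIAM Journal on Computing}, 34(6):1352--1369, 2005. Earlier version: Using the no-search easy-hard technique for downward collapse, arXiv:cs/0106037.

\bibitem[HRZ95]{HRZ95} L.~Hemaspaandra, A.~Ramachandran, and M.~Zimand. Worlds to die for. \emph{SIGACT News}, 26(4):5--15, 1995.

\bibitem[Kad88]{Kad88} J.~Kadin. The polynomial time hierarchy collapses if the boolean hierarchy collapses. \emph{SIAM Journal on Computing}, 17(6):1263--1282, 1988. Erratum in 20(2):404.

\bibitem[Ko89]{Ko89} K.~Ko. Relativized polynomial time hierarchies having exactly $k$ levels. \emph{SIAM Journal on Computing}, 18(2):392--408, 1989.

\bibitem[KSW87]{KSW87} J.~K\"obler, U.~Sch\"oning, and K.~Wagner. The difference and truth-table hierarchies for NP. \emph{RAIRO Theoretical Informatics and Applications}, 21:419--435, 1987.

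\bibitem[LY94]{LY94} R.~Lipton and N.~Young. Simple strategies for large zero-sum games with applications to complexity theory. In \emph{Proc.\ 26th ACM Symposium on Theory of Computing}, pages 734--740, 1994.

\bibitem[RST15]{RST15} B.~Rossman, R.~Servedio, and L.-Y. Tan. An average-case depth hierarchy theorem for boolean circuits. In \emph{Proc.\ 56th IEEE Symposium on Foundations of Computer Science}, 2015. arXiv:1504.03398.

\bibitem[RW01]{RW01} S.~Reith and K.~Wagner. On boolean lowness and boolean highness. \emph{Theoretical Computer Science}, 261(2):305--321, 2001.

\bibitem[Wag98]{Wag98} K.~Wagner. A note on parallel queries and the symmetric-difference hierarchy. \emph{Information Processing Letters}, 66(1):13--20, 1998.

\bibitem[Yap83]{Yap83} C.~Yap. Some consequences of non-uniform conditions on uniform classes. \emph{Theoretical Computer Science}, 26:287--300, 1983.

\end{thebibliography}

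\end{document}
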